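\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathbf{m}}

\title{Robust Private Supply of a Public Good\\ beyond Dominant Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal sells a public good to $N$ agents and knows only the expectation of each private value. \citet{zhang} found her best revenue guarantee among dominant-strategy, ex-post individually rational mechanisms for two agents. We drop the dominant-strategy requirement and let the agents share a common prior that she does not know. If ex-post individual rationality is kept and every expectation is $m$, the best guarantee converges to $1/\tau$, where $(1-e^{-\tau})/\tau=m$. This is more than twice the dominant-strategy limit. Under interim individual rationality we determine the best guarantee for every $N$ and every vector of expectations. It strictly exceeds the dominant-strategy guarantee and grows like an explicit multiple of $\sqrt N$. Our Bayesian mechanisms deliver their guarantees in every equilibrium.
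\end{abstract}

\section{Introduction}

How much can the seller of a public good be sure to earn if she knows only each agent's average value? \citet{zhang} posed this as a maxmin problem over dominant-strategy incentive compatible (DSIC) and ex-post individually rational (EPIR) mechanisms. His main result solves it for two agents. For $N>2$ he solves the symmetric case with $m\ge 1-(N-1)^{N-1}/N^N$. He leaves mechanisms without dominant strategies to future work.

In this paper we remove the restrictions to two agents and to dominant strategies. The agents know their own values and share a common prior, and they may have any further information. The principal knows only the expectations, and she does not choose the equilibrium. Each of our solutions has two parts: a mechanism that secures some revenue in every environment, and an environment in which no mechanism does better.

We first solve the dominant-strategy problem for every $N$, as a benchmark (Theorem~\ref{t:ds}). Our first main result keeps EPIR and drops DSIC. It finds the limit of the best guarantee in a large population (Theorem~\ref{t:ep}). Our second main result asks only for interim individual rationality (IIR). It finds the best guarantee exactly, for every $N$ and all expectations (Theorem~\ref{t:in}). When all expectations equal $m$, the three cases compare as follows; the constant $\nu(m)$ is given in Theorem~\ref{t:large}.
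\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
\hline
Requirement & Best guarantee as $N\to\infty$ & At $m=1/2$\\
\hline
DSIC and EPIR & $1/\tau$, where $\frac1\tau\int_0^\tau\frac{1-e^{-s}}{s}\,ds=m$ & $0.26$\\
EPIR & $1/\tau$, where $\frac{1-e^{-\tau}}{\tau}=m$ & $0.63$\\
IIR & $(1+o(1))\sqrt{N\nu(m)/2\pi}$ & $0.22\sqrt N$\\
\hline
\end{tabular}
\end{center}
Dominant strategies thus cost more than half of the guarantee in a large population, but it is ex-post participation that keeps the guarantee bounded. The gain under IIR is already large with two agents. At $m=1/2$ the guarantee rises from Zhang's $0.21$ to $0.32$ (Theorem~\ref{t:two}).

Let us describe the intuition. Under EPIR, an agent with value zero never pays. Nature exploits this by making values binary and making the share of high values uncertain. The principal answers with a ladder of contribution levels, on which a level becomes expensive when it is more crowded than the one below. Under IIR, the principal can also use side bets. These neutralize correlation, so that the worst case has independent values.

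The rest of the paper is organized as follows. Section~\ref{s:lit} reviews the literature, Section~\ref{s:model} gives the model, and Section~\ref{s:pre} collects the tools. Sections~\ref{s:ds}--\ref{s:in} treat the three cases. Section~\ref{s:dis} computes the IIR guarantee for two agents and for many agents. Section~\ref{s:con} says what remains open. The proofs are in Appendices A--C.

\section{Literature Review}\label{s:lit}

The closest paper is \citet{zhang}. The density $(\sum_i x_i)^{-N-1}$ behind our benchmark already appears in his worst-case distributions. Known expectations are also studied by \citet{carrasco} for one buyer, by \citet{che} and \citet{suz} for auctions, and by \citet{zhangbt} for bilateral trade.

A second group of papers asks whether dominant strategies are without loss. \citet{chung} and \citet{chenli} give conditions under which they are, when agents need not have a common prior. \citet{bachrach} prove an equivalence under a common prior, for auctions in which the seller knows the expectations of order statistics. We show that this equivalence fails for a public good with known expectations.

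Our lower bounds use the method of \citet{bbm}, \citet{du} and \citet{bd21,bd24}, which adds the gains from local upward deviations to revenue. Obtaining payments from a discrete divergence equation is also an idea of Brooks and Du. They treat auctions with known expectations in \citet{bdmeans}, and welfare guarantees for public goods in \citet{bdpub}. In those papers agents need not know their own values. Here they do, and our IIR mechanism uses deviations that depend on the value. Its side bets are in the spirit of \citet{cm}, but they use no knowledge of the prior.

Finally, \citet{guth} solve the seller's problem for a known independent prior. In that setting revenue is of order $\sqrt N$; see \citet{hellwig} and \citet{xi}. We use the revenue curves of \citet{myerson} and \citet{br}. Minimizing optimal revenue over independent distributions, by a change of variables to virtual values, follows \citet{chenyang}.

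\section{Model}\label{s:model}

There are $N\ge2$ risk-neutral agents and one non-excludable public good, produced at no cost. Agent $i$ has a value $v_i\in[0,1]$. Her payoff is $v_iq-t_i$ if the good is provided with probability $q$ and she pays $t_i$. The principal knows the vector of expectations $\m\in(0,1)^N$. We write $\bar m=\max_i m_i$.

An \emph{information structure} consists of a type space for each agent, a function giving her value in terms of her own type, and a common prior under which $\E v_i=m_i$. A \emph{mechanism} consists of message spaces, a provision rule $q(a)\in[0,1]$, and bounded payments $t_i(a)$. All spaces are standard Borel and all functions are Borel.

An \emph{equilibrium} is a Bayes--Nash equilibrium in behavior strategies. It is \emph{IIR} if almost every type has a nonnegative expected payoff. It is \emph{EPIR} if $v_iq(a)-t_i(a)\ge0$ almost surely for every $i$. A direct mechanism is \emph{DSIC and EPIR} if truthful reporting is dominant and gives a nonnegative payoff at every value profile.

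A finite mechanism \emph{guarantees} $R$ if every equilibrium in every information structure has expected revenue at least $R$. Our finite mechanisms give each agent a message at which she never pays, so all their equilibria are IIR. Equilibria of finite mechanisms exist when types are finite, and also when they are independent \citep{mw}. This covers both of our worst-case information structures.

Our upper bounds apply to all mechanisms. They hold even if the principal knows the information structure and selects the equilibrium.

We write $x^+=\max\{x,0\}$ and $|p|=\sum_ip_i$. The coordinatewise minimum is $x\wedge v$, and $\one=(1,\dots,1)$. The function
\[
g(s)=\frac{1-e^{-s}}{s}=\int_0^1e^{-sx}\,dx
\]
is strictly convex and decreases from $1$ to $0$. For $m\in(0,1)$, define $\tau_D(m)$ and $\tau_E(m)$ by
\[
\frac1{\tau_D}\int_0^{\tau_D}g(s)\,ds=m,\qquad g(\tau_E)=m .
\]

\section{Preliminary Analysis}\label{s:pre}

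For $q:[0,1]^N\to\mathbb R$, let
\[
Tq(v)=\sum_i\Big[v_iq(v)-\int_0^{v_i}q(x,v_{-i})\,dx\Big].
\]
We recall two facts from \citet{myerson}. A DSIC and EPIR mechanism has a nondecreasing $q$ and revenue at most $Tq$. Conversely, a nondecreasing $q$ with values in $[0,1]$ is DSIC and EPIR when agent $i$ pays the $i$th term of $Tq$.

The next lemma gives our lower bounds without dominant strategies.

\begin{lemma}\label{l:dev}
Fix a finite mechanism. For each agent $i$, fix a rate $c_i(a_i)\ge0$ and a possibly random replacement message that depends only on $(a_i,v_i)$. Let $\Delta_i(a,v_i)$ be her expected gain from this replacement at the message profile $a$. In every equilibrium, expected revenue is at least $\E\Psi(a,v)$, where
\[
\Psi(a,v)=\sum_i\big[t_i(a)+c_i(a_i)\Delta_i(a,v_i)\big].
\]
\end{lemma}

Now consider independent values. Let $\mathcal C$ be the set of continuous concave functions $R$ on $[0,1]$ with $0\le R(u)\le u$. Let $u_1,\dots,u_N$ be independent and uniform on $(0,1)$. A curve $R_i\in\mathcal C$ describes the value $R_i(u_i)/u_i$, whose virtual value is $R_i'(u_i)\le1$. Put
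\[
M(R_i)=\int_0^1\frac{R_i(u)}u\,du=\int_0^1R_i'(u)\ln\frac1u\,du,\qquad
W(R)=\E\Big(\sum_iR_i'(u_i)\Big)^+,
\]
and consider the convex program
\begin{equation}\label{e:B}
B(\m)=\min\big\{W(R):R_i\in\mathcal C\text{ and }M(R_i)\ge m_i\text{ for all }i\big\}.
\end{equation}

\begin{lemma}\label{l:my}
(i) The minimum in \eqref{e:B} is attained.

(ii) Suppose that each agent's type is her value $v_i=V_i(u_i)$, where $V_i$ is nonincreasing and $uV_i(u)\le R_i(u)$ for some $R_i\in\mathcal C$. In any IIR equilibrium of any mechanism, $\E t_i\le\E[qR_i'(u_i)]$. Hence expected revenue is at most $W(R)$.
\end{lemma}

\section{Dominant Strategies}\label{s:ds}

Let $\xi_1,\dots,\xi_N$ be independent standard exponential variables. Define a measure on $\mathbb R_+^N$ by $\sigma(\cdot)=\int_0^\infty\Pr(\xi/s\in\cdot)\,ds$. It has density $N!/|x|^{N+1}$, and $\sigma(x\ge p)=1/|p|$ for $p\neq0$. Let
\begin{equation}\label{e:D}
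J(\lambda)=\int\big(\lambda\cdot(x\wedge\one)-1\big)^+\sigma(dx),\qquad
D(\m)=\max_{\lambda\ge0,\ \lambda\cdot\m\ge1}\frac{\lambda\cdot\m-1}{J(\lambda)}.
\end{equation}
Fix a maximizer $\lambda$. Put $f(v)=(\lambda\cdot v-1)^+/J(\lambda)$ and $U=\{v\in[0,1]^N:\lambda\cdot v>1\}$.

\medskip\noindent\textbf{Benchmark Mechanism.}
The provision rule is $q^*(v)=\int f(x\wedge v)\,\sigma(dx)$. Agent $i$ pays the $i$th term of $Tq^*$.

\medskip\noindent\textbf{Benchmark Distribution.}
Draw $x$ from the measure $D(\m)\sigma$ restricted to $\{x\wedge\one\in U\}$, and set $v=x\wedge w$. Here $w_i=1$ if $\lambda_i>0$. Otherwise $w_i\in(0,1]$ is chosen so that $\E v_i=m_i$.

\begin{theorem}\label{t:ds}
For every $N$ and $\m$, these objects are well defined and form a saddle point. The Benchmark Mechanism is DSIC and EPIR, and it earns at least $D(\m)$ under every distribution with expectations $\m$. No DSIC and EPIR mechanism earns more under the Benchmark Distribution.

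Moreover, $D(\m)\le1/\tau_D(\bar m)$. If $\bar m$ is fixed and the number of agents with $m_i=\bar m$ tends to infinity, then $D(\m)\to1/\tau_D(\bar m)$.
\end{theorem}

The idea is that integration against $\sigma$ inverts $T$ and preserves monotonicity. We can therefore choose the revenue function $f$ first and recover the provision rule from it, without dividing the value profiles into regions.

\section{Ex-Post Individual Rationality}\label{s:ep}

Fix $m\in(0,1)$ and let $\tau=\tau_E(m)$. Put
\[
\theta=e^{-\tau},\qquad A=\int_\theta^1\Big(1-\frac\theta u\Big)du=\tau(m-\theta),
\]
\[
K=\lfloor N^{1/10}\rfloor,\qquad \Lambda=\Big(A+\frac{4+2\ln K}{K}\Big)^{-1}.
\]
Here and below, $\mathcal K=\{0,\dots,K-1\}$ and $c(k)=K-1-k$.

\medskip\noindent\textbf{Congestion Mechanism.}
Each agent chooses a level $k_i\in\mathcal K$. Let $\mu_k$ be the fraction of agents at level $k$, and let $G_k$ be the fraction strictly above it. The good is provided with probability
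\[
q=\min\{1,\Lambda Z\},\qquad
Z=\sum_{k=0}^{K-2}\frac{1}{c(k)}\Big(G_k-\theta+\frac1{k+1}\Big)^+ .
\]
An agent at level $k$ pays $P_k/N$, where $P_0=0$ and
\[
P_k=K^{-2}+\Lambda K^5(\mu_k-\mu_{k-1})^+\qquad(k\ge1).
\]

\noindent\textbf{Binary Information Structure.}
Draw $s$ uniformly from $[0,\tau_E(\bar m)]$. Given $s$, the values are independent, with $v_i=1$ with probability $e^{-s}m_i/\bar m$ and $v_i=0$ otherwise. Each agent observes only her value.

\begin{theorem}\label{t:ep}
(i) For every $N$ and $\m$, no mechanism has an EPIR equilibrium with expected revenue above $1/\tau_E(\bar m)$ in the Binary Information Structure.

(ii) For each $m\in(0,1)$ there are constants $N_0$ and $C$ with the following property. If $N\ge N_0$ and $|\m|/N\ge m$, then every equilibrium of the Congestion Mechanism, in every information structure, is EPIR. The mechanism guarantees
\[
\frac1{\tau_E(m)}-\frac{C\ln N}{N^{1/10}} .
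\]
\end{theorem}

The principal can run the mechanism on a subset of agents and ignore the others. So the two parts match whenever many agents have the highest expectation.

\begin{corollary}\label{c:ep}
Fix $\bar m$ and let the number of agents with $m_i=\bar m$ tend to infinity. The best guarantee among mechanisms whose equilibria are EPIR converges to $1/\tau_E(\bar m)$. This is more than twice the dominant-strategy limit $1/\tau_D(\bar m)$. The ratio of the two limits tends to infinity as $\bar m\to0$.
\end{corollary}

Let us explain the mechanism. Give level $k$ the score $\sum_{j<k}1/c(j)$. Then $Z$ is roughly the total score per capita after the top fraction $\theta$ of the agents is discarded. If some level is noticeably more crowded than the one below, the congestion charge makes $\Psi$ large. Otherwise the scores are low enough that the cap at $1$ does not bind. In that case almost all agents outside the top fraction $\theta$ can raise $q$ by moving up, and this holds revenue up.

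EPIR follows from the scale of payments. They are small because they are divided by $N$, and the entry fee $K^{-2}/N$ keeps out the agents whose values are too low to cover them.

\section{Interim Individual Rationality}\label{s:in}

Now let $K\ge2$ be any integer, and write $\langle\cdot\rangle$ for the uniform average over $\mathcal K$. For a nondecreasing $q:\mathcal K^N\to[0,1]$, let $Q_i(k_i)$ be its uniform average over $k_{-i}$. Put
\[
z_i(k)=c(k)[Q_i(k+1)-Q_i(k)],\qquad z_i(K-1)=0 .
\]
Choose such a $q$ and numbers $\kappa_i\ge0$ to solve the linear program
\begin{equation}\label{e:LP}
B_K=\max_{q,\kappa}\sum_i\big[\kappa_im_i-\langle(\kappa_i-z_i)^+\rangle\big].
\end{equation}
Let $\gamma_i(k)=(\kappa_i-z_i(k))^+-\langle(\kappa_i-z_i)^+\rangle$.

\medskip\noindent\textbf{String Mechanism.}
Agent $j$ sends a binary string $a_j=(a_{j1},\dots,a_{jk_j})$ of length $k_j\in\mathcal K$. The good is provided with probability $q(k)$. Let
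\[
y_j=\sum_{r=1}^{k_j}a_{jr}\big[q(r,k_{-j})-q(r-1,k_{-j})\big].
\]
For $i=0,\dots,N$, let $y_j^{(i)}$ be the uniform average of $y_j$ over the lengths $k_l$ with $l>i$ and $l\ne j$. Define
\[
\psi_i(k_i,a_{-i})=\gamma_i(k_i)-\sum_{j\ne i}\big(y_j^{(i)}-y_j^{(i-1)}\big),\qquad
b_i(k_i,a_{-i})=\frac1{K-k_i}\sum_{r=k_i}^{K-1}\psi_i(r,a_{-i}).
\]
Agent $i$ pays $t_i=y_i-y_i^{(0)}+b_i$.

\medskip\noindent\textbf{Independent Information Structure.}
Let $R$ solve \eqref{e:B}. Each agent observes only her value
\[
v_i=\frac{m_i}{M(R_i)}\cdot\frac{R_i(u_i)}{u_i}.
\]

\begin{theorem}\label{t:in}
Let $N\ge2$ and $\m\in(0,1)^N$.

(i) No mechanism has an IIR equilibrium with expected revenue above $B(\m)$ in the Independent Information Structure.

(ii) The String Mechanism guarantees $B(\m)-N^2/K$. The empty string is always free, and $|t_i|\le N+1/(1-m_i)$ for every $K$.

(iii) $B(\m)>D(\m)$.
\end{theorem}

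So the supremum of guarantees under IIR is exactly $B(\m)$, and the maxmin dominant-strategy mechanism never attains it.

To see why the mechanism works, let an agent append a bit that equals $1$ with probability $v_i$. The term $y_i$ then charges her exactly the expected value of the extra provision. The term $-y_i^{(0)}$ refunds the amount she would pay if the other lengths were independent and uniform. Her gain is therefore the same as under independence, whatever she believes, apart from the side bet $b_i$. The side bets cancel the principal's exposure to these charges and refunds.

\section{Discussions}\label{s:dis}

\subsection{Two agents}

Let $h(x)=x(1-\ln x)$, with $h(0)=0$.

\begin{theorem}\label{t:two}
Let $N=2$.

(i) $B(\m)$ is the minimum of $2\E[XY]$ over random vectors $(X,Y)\in[0,1]^2$ that take at most two values and satisfy
\begin{equation}\label{e:two}
\E X\ge\tfrac12,\quad \E Y\ge\tfrac12,\quad 2\E h(X)\ge1+m_1,\quad 2\E h(Y)\ge1+m_2 .
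\end{equation}

(ii) If $m_1,m_2\ge\ln2$, then $B(\m)=2p_1p_2$, where $p_i\in[\frac12,1)$ solves $2h(p_i)=1+m_i$. The curves $R_i(u)=\min\{u,2p_i-u\}$ are a worst case.

(iii) If $m_1=m_2=m<\ln2$, then $B(\m)=2p(1-p)$, where $p\in(0,\frac12)$ solves
\[
-p\ln p-(1-p)\ln(1-p)=m .
\]
The curves $R_i(u)=\min\{u,p,1-u\}$ are a worst case.
\end{theorem}

\subsection{Many agents}

Given $m\in(0,1)$, choose $L>0$ and define $\nu(m)$ by
\[
m=\frac{1-(1+L)e^{-L}}{L-1+e^{-L}},\qquad \nu(m)=\frac{m-e^{-L}}{L-1+e^{-L}} .
\]
Such an $L$ exists because the first fraction tends to $1$ as $L\to0$ and to $0$ as $L\to\infty$.

\begin{theorem}\label{t:large}
If every expectation equals $m$, then $B(\m)/\sqrt N\to\sqrt{\nu(m)/2\pi}$ as $N\to\infty$.
\end{theorem}

\section{Concluding Remarks}\label{s:con}

We have found the best guarantee for every $N$ under dominant strategies and under IIR. Under EPIR alone we have found its limit in a large population. Its exact value for a fixed $N$ remains open, and we have not tried to optimize the rate in Theorem~\ref{t:ep}. Under IIR our finite mechanisms approach $B(\m)$; we do not claim that a single mechanism attains it.

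\appendix
\section{Proofs for Sections \ref{s:pre} and \ref{s:ds}}

\subsection{Proof of Lemma \ref{l:dev}}
Take a constant $\bar c>0$ above all the rates. Agent $i$ knows $v_i$ and her own message. So she can draw $a_i$ from her equilibrium strategy and then replace it with probability $c_i(a_i)/\bar c$. This is not profitable, so $\E[c_i\Delta_i]\le0$. Summing over $i$ proves the lemma. \qed

\subsection{Proof of Lemma \ref{l:my}}
(i) The program is feasible, since $R_i(u)=u$ is allowed. For $R_i\in\mathcal C$ we have $0\le R_i(1)\le u+(1-u)R_i'(u)$, and so $-u/(1-u)\le R_i'(u)\le1$.

By Helly's theorem, some minimizing sequence has derivatives that converge pointwise on $(0,1)$. The curves then converge on $[0,1)$, and their limits extend to elements of $\mathcal C$. The integrands defining $W$ and $M$ lie in $[0,N]$ and $[0,1]$, so both integrals converge.

(ii) Let $Q(v)$ and $P(v)$ be agent $i$'s interim provision probability and payment. By independence, any type who mimics $v$ obtains the same pair. Let $\mathcal T$ be a set of values of probability one on which the incentive and participation constraints hold. The convex function
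\[
H(x)=\max\Big\{0,\sup_{v\in\mathcal T}[xQ(v)-P(v)]\Big\}
\]
equals her payoff on $\mathcal T$, and $Q(v)$ is a subgradient there. Extend $Q$ to a selection of subgradients on $[0,1]$. It is nondecreasing and takes values in $[0,1]$. Since $H(0)\ge0$,
\[
P(v)\le vQ(v)-\int_0^vQ(x)\,dx=\int_0^{Q(v)}p(y)\,dy,\qquad p(y)=\inf\{x:Q(x)>y\}.
\]
The set $\{u:Q(V_i(u))>y\}$ is an interval with endpoints $0$ and $u_y$, on which $V_i\ge p(y)$. If it is nonempty, then $p(y)u_y\le R_i(u_y)$. Therefore
\[
\E t_i\le\int_0^1R_i(u_y)\,dy=\int_0^1Q(V_i(u))R_i'(u)\,du=\E[qR_i'(u_i)].
\]
Summing over $i$ and using $0\le q\le1$ gives the bound $W(R)$. \qed

\subsection{Proof of Theorem \ref{t:ds}}

\emph{Step 1: inverting $T$.} Let $S\varphi(v)=\int\varphi(x\wedge v)\,\sigma(dx)$. We claim that $ST\varphi=TS\varphi=\varphi$ for every bounded Borel $\varphi$ on $[0,1]^N$ that vanishes near the origin.

Fix $\eta>0$ and let $V_\eta=\{v:\max_iv_i\ge\eta\}$. Both operators preserve the space of bounded Borel functions that vanish off $V_\eta$. Both preserve bounded pointwise convergence in this space, because $\sigma(\max_ix_i\ge\eta)\le N/\eta$.

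For $p\in V_\eta$, let $e_p$ be the indicator of $\{v\ge p\}$. Then $Te_p=|p|e_p$ and $Se_p=e_p/|p|$, so the claim holds for $e_p$. These sets are closed under intersection and generate the Borel sets of $V_\eta$, and $N$ of them cover $V_\eta$. The monotone class theorem gives the claim.

\emph{Step 2: the distribution.} On the feasible set of \eqref{e:D} we have $|\lambda|\ge1/\bar m>1$. There $J$ is continuous and $J(\lambda)\ge(|\lambda|-1)/N>0$. Also, if $\lambda_i\ge1$,
\[
J(\lambda)\ge\int_{1/\lambda_i}^1\lambda_i\,\sigma(x_i\ge r)\,dr=\lambda_i\ln\lambda_i .
\]
So the ratio in \eqref{e:D} tends to zero at infinity. It has a maximizer, at which $\lambda\cdot\m>1$ and $D=D(\m)>0$.

Let $\widetilde U=\{x:x\wedge\one\in U\}$. The set $\{\lambda\cdot(x\wedge\one)=1\}$ is $\sigma$-null, because $|\lambda|>1$ and $\sigma$ has a density. Hence $\partial_iJ=\int_{\widetilde U}\min\{x_i,1\}\,d\sigma$. The first-order conditions are
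\[
m_i\le D\int_{\widetilde U}\min\{x_i,1\}\,d\sigma,\quad\text{with equality if }\lambda_i>0 .
\]
Multiplying by $\lambda_i$ and summing gives $\lambda\cdot\m=DJ+D\sigma(\widetilde U)$. Since $DJ=\lambda\cdot\m-1$, we get $D\sigma(\widetilde U)=1$. So the Benchmark Distribution is a probability distribution, and the $w_i$ exist by continuity. Note that $x\wedge w\in U$ if and only if $x\in\widetilde U$.

\emph{Step 3: the saddle point.} The rule $q^*=Sf$ is nonnegative and nondecreasing, and $q^*(\one)=1$. By Step 1 its revenue is $Tq^*=f\ge(\lambda\cdot v-1)/J$. Its expected revenue is therefore at least $D$.

Now take any DSIC and EPIR mechanism with provision rule $q$. Let $\tilde q=q$ on $U$ and $\tilde q=0$ elsewhere. Then $T\tilde q\ge Tq$ on $U$, and $T\tilde q=0$ off $U$. Its revenue under the Benchmark Distribution is at most
\[
D\int T\tilde q(x\wedge w)\,\sigma(dx)=D\,ST\tilde q(w)=D\tilde q(w)\le D .
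\]

\emph{Step 4: many agents.} Let $\tau=\tau_D(\bar m)$. Since $\E\min\{1,\xi_i/s\}=g(s)$, every $\lambda\ge0$ satisfies
\[
J(\lambda)\ge\int_0^\tau\big(|\lambda|g(s)-1\big)\,ds=\tau(|\lambda|\bar m-1)\ge\tau(\lambda\cdot\m-1).
\]
Thus $D\le1/\tau$.

Conversely, give weight $1/(ng(\tau))$ to each of the $n$ agents with $m_i=\bar m$, and weight zero to the rest. Then $\lambda\cdot\m=\bar m/g(\tau)>1$. By the law of large numbers,
\[
J(\lambda)\to\int_0^\infty\Big(\frac{g(s)}{g(\tau)}-1\Big)^+ds=\tau\Big(\frac{\bar m}{g(\tau)}-1\Big).
\]
Dominated convergence applies because $(y-1)^+\le y^2$ bounds the integrand in $s$ by $\min\{1,2/s^2\}/g(\tau)^2$. Hence $D\to1/\tau$. \qed

\section{Proofs for Section \ref{s:ep}}

\subsection{Proof of Theorem \ref{t:ep}(i)}
Let $\tau=\tau_E(\bar m)$ and $p_i(s)=e^{-s}m_i/\bar m$. The expectations are correct, since $\E v_i=g(\tau)m_i/\bar m=m_i$. Every profile in $\{0,1\}^N$ has positive probability.

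Fix an EPIR equilibrium. Let $q(v)$ and $t_i(v)$ be the expected provision and payments at the value profile $v$. EPIR gives $t_i(0,v_{-i})\le0$. Type $1$ can use the strategy of type $0$, so
\[
\E t_i\le\E[v_it_i(1,v_{-i})]\le\E\big[v_i\big(q(1,v_{-i})-q(0,v_{-i})\big)\big].
\]
Let $\hat q(p)$ be the expectation of $q$ when the values are independent Bernoulli variables with parameters $p$. This function is multilinear. So, given $s$, the last term equals $p_i(s)\,\partial_i\hat q(p(s))$, as in the Margulis--Russo formula. Since $p_i'=-p_i$, expected revenue is at most
\[
\frac1\tau\int_0^\tau\sum_ip_i(s)\,\partial_i\hat q(p(s))\,ds
=\frac{\hat q(p(0))-\hat q(p(\tau))}{\tau}\le\frac1\tau . \qed
\]

\subsection{Proof of Theorem \ref{t:ep}(ii)}
Take $N$ large enough that $K>\max\{1/\theta,1/A\}$. Note that $\Lambda\le1/A$ and $N\ge K^{10}$. We apply Lemma~\ref{l:dev} with the move from level $k$ to level $k+1$, at rate $c(k)$. Write $\Psi=\Psi_t+\Psi_q$, where
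\[
\Psi_q=\sum_iv_i\,c(k_i)\big[q(k_i+1,k_{-i})-q(k)\big]\ge0
\]
and $\Psi_t$ collects the payment terms. Let $\bar v=|v|/N$ and $d=\sum_{k\ge1}(\mu_k-\mu_{k-1})^+$.

\emph{Step 1: the payment terms.} An agent who moves from $k$ to $k+1$ raises $\mu_{k+1}-\mu_k$ by $2/N$. She then pays at most $(P_{k+1}+2\Lambda K^5/N)/N$, with $P_{k+1}$ evaluated before the move. Hence
\begin{align*}
\Psi_t&\ge\sum_{k\in\mathcal K}\mu_k\big[(K-k)P_k-(K-1-k)P_{k+1}\big]-\frac{2\Lambda K^6}{N}\\
&=\sum_{k=1}^{K-1}(K-k)P_k(\mu_k-\mu_{k-1})-\frac{2\Lambda K^6}{N}.
\end{align*}
The entry fee contributes $K^{-2}(1-K\mu_0)\ge-1/K$ to the last sum. The congestion charge contributes at least $\Lambda K^5\sum_k((\mu_k-\mu_{k-1})^+)^2$. By the Cauchy--Schwarz inequality, this is at least $\Lambda K^4d^2$. So
\begin{equation}\label{e:pay}
\Psi_t\ge\Lambda K^4d^2-\frac1K-\frac{2\Lambda}{K^4}.
\end{equation}

\emph{Step 2: the provision terms when $d\le K^{-2}$.} We have $\mu_k\le\mu_j+d$ whenever $j\le k$. Averaging this inequality gives
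\begin{equation}\label{e:avg}
\mu_k\le\frac1{k+1}+d\quad(k\in\mathcal K),\qquad
\frac{G_k}{c(k)}\le\frac1K+d\quad(k\le K-2).
\end{equation}
Substituting $j=c(k)$ in the definition of $Z$, we obtain
\[
Z\le\frac1K\sum_{j=1}^{K-1}\Big(1-\frac{\theta}{j/K}\Big)^++Kd+\sum_{j=1}^{K-1}\frac1{j(K-j)}
\le A+\frac1K+\frac{2+2\ln K}{K}.
\]
The last step uses that the first sum is a left Riemann sum of a nondecreasing function. A single move raises $Z$ by at most $1/N\le1/K$. So $\Lambda Z\le1$ both before and after any move.

Call level $k$ \emph{discarded} if $G_k<\theta-1/(k+1)$. Level $K-1$ is discarded because $K>1/\theta$. Let $k^*$ be the lowest discarded level. By \eqref{e:avg}, the fraction of agents at or above it is $G_{k^*}+\mu_{k^*}\le\theta+d$. An agent at a level $k<k^*$ raises $q$ by exactly $\Lambda/(Nc(k))$ when she moves up. Since values are at most $1$,
\begin{equation}\label{e:prov}
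\Psi_q\ge\Lambda(\bar v-\theta-K^{-2}).
\end{equation}

\emph{Step 3: the guarantee.} If $d>K^{-2}$, then $\Lambda K^4d^2>\Lambda\ge\Lambda\bar v$, and we use \eqref{e:pay} with $\Psi_q\ge0$. Otherwise we use \eqref{e:pay} and \eqref{e:prov}. In both cases
\[
\Psi\ge\Lambda(\bar v-\theta-K^{-2})-\frac1K-\frac{2\Lambda}{K^4}.
\]
Now $\E\bar v\ge m$, and
\[
\Lambda(m-\theta)=\frac{\Lambda A}{\tau}\ge\frac1\tau\Big(1-\frac{4+2\ln K}{AK}\Big).
\]
Lemma~\ref{l:dev} gives revenue at least $1/\tau-O(\ln K/K)$, with a constant that depends only on $m$.

\emph{Step 4: EPIR.} Moving from level $0$ to any other level raises $q$ by at most $\Lambda K/N$ and costs at least $K^{-2}/N$. So level $0$ is strictly dominant when $v_i<1/(\Lambda K^3)$. Such an agent pays nothing in equilibrium.

The term $k=0$ of $Z$ shows that $q\ge\Lambda(1-\theta)/K$ at every profile. Every other agent therefore has $v_iq\ge(1-\theta)/K^4$. She pays at most $(1+K^5/A)/K^{10}$, which is smaller when $K$ is large. \qed

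\subsection{Proof of Corollary \ref{c:ep}}
For the limit, combine Theorem~\ref{t:ep}(i) with Theorem~\ref{t:ep}(ii) applied to the agents with $m_i=\bar m$.

By strict convexity,
\[
g(\tau_E)=\frac1{\tau_D}\int_0^{\tau_D}g>g(\tau_D/2),
\]
so $\tau_E<\tau_D/2$. Finally, $1/\tau_E>\bar m$ and $1/\tau_D=\bar m/\int_0^{\tau_D}g$. The last integral diverges as $\bar m\to0$. \qed

\section{Proofs for Sections \ref{s:in} and \ref{s:dis}}

\subsection{Proof of Theorem \ref{t:in}}
Part (i) is Lemma~\ref{l:my}(ii), since $m_i/M(R_i)\le1$. Steps 1--3 prove part (ii), and Step 4 proves part (iii).

\emph{Step 1: the payments.} For $j\ne i$, the average of $y_j^{(i)}$ over $k_i$ is $y_j^{(i-1)}$. So $\psi_i$ has average zero over $k_i$, and $b_i(0,a_{-i})=0$. Thus the empty string is free.

Monotonicity of $q$ gives $0\le y_j\le1$, $z_i\ge0$ and $\langle z_i\rangle\le1$. The $i$th term of \eqref{e:LP} is at most $\langle z_i\rangle-\kappa_i(1-m_i)$, and it is zero at $\kappa_i=0$. So the maximum is attained, and $|\gamma_i|\le\kappa_i\le1/(1-m_i)$. It follows that $|t_i|\le1+(N-1)+1/(1-m_i)$.

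\emph{Step 2: the mechanism guarantees $B_K$.} Apply Lemma~\ref{l:dev}, appending at rate $c(k_i)$ a bit that equals $1$ with probability $v_i$. The expected rise in $y_i$ equals the rise in $v_iq$. The expected rise in $y_i^{(0)}$ is $v_i[Q_i(k_i+1)-Q_i(k_i)]$. Hence
\[
c(k_i)\Delta_i=v_iz_i(k_i)-c(k_i)\big[b_i(k_i+1,a_{-i})-b_i(k_i,a_{-i})\big].
\]
By the definition of $b_i$,
\[
(K-k_i)\,b_i(k_i,a_{-i})-(K-1-k_i)\,b_i(k_i+1,a_{-i})=\psi_i(k_i,a_{-i}).
\]
So the $i$th term of $\Psi$ is $y_i-y_i^{(0)}+\psi_i+v_iz_i$. Since $y_j^{(j)}=y_j^{(j-1)}$ and $y_j^{(N)}=y_j$, we have $\sum_{i\ne j}(y_j^{(i)}-y_j^{(i-1)})=y_j-y_j^{(0)}$. All the $y$ terms therefore cancel in the sum, and
\[
\Psi=\sum_i\big[\gamma_i(k_i)+v_iz_i(k_i)\big]\ge\sum_i\big[\kappa_iv_i-\langle(\kappa_i-z_i)^+\rangle\big].
\]
The inequality uses $vz+(\kappa-z)^+\ge\kappa v$ for $v\in[0,1]$. The right side has expectation $B_K$.

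\emph{Step 3: $B_K\ge B(\m)-N^2/K$.} By linear programming duality and the minimax theorem,
\[
B_K=\max_q\min_w\sum_i\langle w_iz_i\rangle=\min_w\max_q\sum_i\langle w_iz_i\rangle,
\]
where $w_i:\mathcal K\to[0,1]$ satisfies $\langle w_i\rangle\ge m_i$. Fix such a $w$, and put $x_k=(K-1-k)/K$ for $k=-1,\dots,K-1$.

Let $R_i$ be the least concave majorant on $[0,1]$ of the point $(1,0)$ and the points $(x_k,x_kw_i(k))$, $k\in\mathcal K$. Then $R_i\in\mathcal C$ and $R_i(0)=R_i(1)=0$. Its slope $\phi_i(k)$ on $(x_k,x_{k-1})$ is nondecreasing in $k$. Let $q$ be the indicator of $\{\sum_i\phi_i(k_i)>0\}$.

If $Q_i(k+1)\ne Q_i(k)$, then $R_i$ has a kink at $x_k$, and so $R_i(x_k)=x_kw_i(k)$. Summation by parts gives
\[
\langle w_iz_i\rangle=\sum_{k=0}^{K-2}R_i(x_k)\big[Q_i(k+1)-Q_i(k)\big]=\langle Q_i\phi_i\rangle .
\]
Thus $\sum_i\langle w_iz_i\rangle=W(R)$.

Next define $\widehat R_i(u)=u$ for $u\le1/K$, and $\widehat R_i(u)=1/K+R_i(u-1/K)$ otherwise. This curve lies in $\mathcal C$. For $u\in(x_k,x_{k-1}]$, concavity gives
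\[
\frac{\widehat R_i(u)}u\ge\frac{1/K+R_i(x_k)}{1/K+x_k}\ge w_i(k).
\]
So $M(\widehat R_i)\ge m_i$, and $W(\widehat R)\ge B(\m)$. The slopes of $R_i$ and $\widehat R_i$ can be coupled to agree with probability at least $1-1/K$. The integrand of $W$ lies in $[0,N]$, so $W(R)\ge W(\widehat R)-N^2/K$.

\emph{Step 4: $B(\m)>D(\m)$.} Let $R$ solve \eqref{e:B}, and put $v_i=R_i(u_i)/u_i$ and $\phi_i=R_i'(u_i)$. Run the Benchmark Mechanism with these values. By Lemma~\ref{l:my}(ii),
\[
D(\m)\le\frac{\lambda\cdot\E v-1}{J(\lambda)}\le\E f(v)\le\sum_i\E[q^*\phi_i]\le\E\Big(\sum_i\phi_i\Big)^+=B(\m).
\]
Suppose that equality holds throughout, and let $I^+=\{i:\lambda_i>0\}$. Then:
\begin{itemize}
\item[(a)] $\E v_i=m_i<1$ for $i\in I^+$, and $\lambda\cdot v\ge1$ almost surely;
\item[(b)] $\E t_j=\E[q^*\phi_j]$ for every $j$;
\item[(c)] almost surely, $q^*=1$ if $\sum_j\phi_j>0$, and $q^*=0$ if $\sum_j\phi_j<0$.
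\end{itemize}
From the formula for $q^*$, it is positive when $\lambda\cdot v>1$, and it equals $1$ only if $v_i=1$ for all $i\in I^+$.

Fix $i\in I^+$. Since $B(\m)>0$, (a) and (c) show that $p=\Pr(v_i=1)$ lies in $(0,1)$. So $v_i$ is not constant. By concavity, $R_i(u)/u$ is strictly decreasing on $[p,1]$, so $v_i$ almost surely exceeds its essential infimum. By (a) and independence, $\lambda\cdot v>1$ and $q^*>0$ almost surely.

On the event $\{u_i>p\}$ we thus have $0<q^*<1$, and (c) gives $\sum_j\phi_j=0$ there. By independence, $\phi_j$ is almost surely constant for each $j\ne i$. For such a $j$, the value $v_j=\phi_j\ge m_j>0$ is constant, so $j\notin I^+$. Then $q^*$ does not depend on $v_j$, and agent $j$ pays nothing. But $\E[q^*\phi_j]>0$, which contradicts (b). \qed

\subsection{Proof of Theorem \ref{t:two}}

\emph{Step 1: a moment problem.} Replacing $R_i'$ by $\max\{R_i',-1\}$ preserves feasibility and leaves $W$ unchanged. So assume $R_i'\in[-1,1]$. Let $s$ be uniform on $(-1,1)$. Let $X$ and $Y$ be the lengths of the sets $\{u:R_1'(u)>s\}$ and $\{u:R_2'(u)>-s\}$.

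For $a,b\in[-1,1]$, the number $(a+b)^+$ is the length of $\{s:-b<s<a\}$. Hence $W(R)=2\E[XY]$. Also
\begin{equation}\label{e:curves}
R_1(u)=2\E\min\{u,X\}-u,\qquad R_2(u)=2\E\min\{u,Y\}-u .
\end{equation}
So $R_1(1)=2\E X-1$ and $M(R_1)=2\E h(X)-1$, and likewise for $Y$. Thus \eqref{e:two} holds.

Conversely, let $(X,Y)$ satisfy \eqref{e:two}. Then \eqref{e:curves} defines feasible curves, and
\[
R_1'(u_1)+R_2'(u_2)=2\big[\Pr(X>u_1)+\Pr(Y>u_2)-1\big]\le2\Pr(X>u_1,Y>u_2).
\]
So $W(R)\le2\E[XY]$. Therefore $B(\m)$ is the minimum of $2\E[XY]$ subject to \eqref{e:two}.

\emph{Step 2: two points suffice.} The choice $X=Y=1$ is strictly feasible. So a feasible law is optimal if and only if it is supported on the minimizers of
\[
F(x,y)=xy-\beta_1x-\beta_2y-\alpha_1h(x)-\alpha_2h(y)
\]
for some nonnegative multipliers that satisfy complementary slackness.

If $\alpha_1=\alpha_2=0$, then $B(\m)=2\min F+\beta_1+\beta_2\le F(1,0)+F(0,1)+\beta_1+\beta_2=0$, which is false. So we may assume $\alpha_1>0$. Given $y$, the unique minimizer is $x(y)=\min\{1,e^{(\beta_1-y)/\alpha_1}\}$. The function $\zeta(y)=F(x(y),y)$ satisfies
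\[
\zeta'(y)=x(y)-\beta_2+\alpha_2\ln y,\qquad
\zeta''(y)=\begin{cases}\alpha_2/y,&y<\beta_1,\\[2pt]
\dfrac{\alpha_1\alpha_2-yx(y)}{\alpha_1y},&y>\beta_1.\end{cases}
\]
Suppose $\alpha_2>0$. The function $yx(y)$ is strictly quasi-concave for $y>\beta_1$. So $\zeta$ is strictly convex, strictly concave and strictly convex on three consecutive intervals, some of which may be empty. It has at most two minimizers.

Suppose $\alpha_2=0$. Then $\zeta$ is concave, and its minimizers lie in $\{0,1\}$ unless it is constant. If it is constant, then $x(y)\equiv1$ and $X=1$. This contradicts complementary slackness for $\alpha_1$, and part (i) follows.

\emph{Step 3: part (ii).} Take $(X,Y)=(p_1,p_2)$ and $\beta_1=\beta_2=0$, with
\[
\alpha_1=\frac{p_2}{\ln(1/p_1)},\qquad \alpha_2=\frac{p_1}{\ln(1/p_2)}\ge\frac1{2\ln2}>\frac1e .
\]
Then $x(p_2)=p_1$ and $\zeta'(p_2)=0$. Also $yx(y)\le\alpha_1/e<\alpha_1\alpha_2$, so $\zeta$ is convex. Hence $(p_1,p_2)$ minimizes $F$.

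\emph{Step 4: part (iii).} Let $(X,Y)$ equal $(p,1-p)$ or $(1-p,p)$, each with probability $\frac12$. All constraints in \eqref{e:two} bind. For both agents take
\[
\alpha=\frac{1-2p}{\ln((1-p)/p)},\qquad \beta=p+\alpha\ln(1-p)=1-p+\alpha\ln p .
\]
The number $\alpha$ is the logarithmic mean of $p$ and $1-p$, so $\alpha\le\frac12$. Since $-\ln(1-p)\le2p$, we have $\beta\ge0$.

The map $x(\cdot)$ exchanges $p$ and $1-p$, and it has a fixed point between them. The derivative $\zeta'$ vanishes at all three points. By the shape found in Step 2, it has no other zeros, and its signs are $-,+,-,+$. So the only local minima of $\zeta$ are $p$ and $1-p$. Their values are equal because $F$ is symmetric.

In parts (ii) and (iii), the stated curves come from \eqref{e:curves}. \qed

\subsection{Proof of Theorem \ref{t:large}}
Let $\ell=\ln(1/u)$, which is standard exponential when $u$ is uniform. Put
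\[
\alpha=\frac1{L-1+e^{-L}},\qquad \phi^*(u)=1-\alpha(L-\ell)^+=\alpha\ell+(1-\alpha L)-\alpha(\ell-L)^+ .
\]
Direct integration gives $\E\phi^*=0$ and $\E[\ell\phi^*]=m$. So $\phi^*$ is the derivative of a feasible curve.

The derivative $\phi$ of any feasible curve satisfies $\phi\le1$, $\E\phi\ge0$ and $\E[\ell\phi]\ge m$. Hence $\E|\phi|\le2$, and
\begin{equation}\label{e:inner}
\E[\phi^*\phi]\ge\alpha m+(1-\alpha L)\E\phi-\alpha e^{-L}=\nu+(1-\alpha L)\E\phi,
\end{equation}
where $\nu=\nu(m)$. Equality holds for $\phi=\phi^*$, so $\phi^*$ has variance $\nu$.

For the upper bound, use $\phi^*$ for every agent. The normalized sums have bounded second moments, so the central limit theorem gives $\limsup B(\m)/\sqrt N\le\sqrt{\nu/2\pi}$.

For the lower bound, let $\chi$ be the distribution function of a centered normal variable with variance $\eta>0$. Put $q=\chi\big(\sum_j\phi^*(u_j)/\sqrt{N\nu}\big)$. Since $\phi^*$ and $\chi''$ are bounded, Taylor's formula gives
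\[
\E[q\mid u_i]=a_N+\frac{b_N}{\sqrt{N\nu}}\,\phi^*(u_i)+O(1/N)
\]
uniformly in $u_i$. By the central limit theorem, $a_N\to\frac12$ and $b_N\to(2\pi(1+\eta))^{-1/2}$. For any feasible $R$, inequality \eqref{e:inner} yields
\[
W(R)\ge\sum_i\E[qR_i'(u_i)]\ge b_N\sqrt{N\nu}+\Big(a_N+\frac{b_N(1-\alpha L)}{\sqrt{N\nu}}\Big)\sum_iR_i(1)-O(1),
\]
where the last term is uniform in $R$. The middle term is nonnegative for large $N$. Let $N\to\infty$, and then $\eta\to0$. \qed

\begin{thebibliography}{99}\small

\bibitem[Bachrach et al.(2026)]{bachrach}
Bachrach, N., Chen, Y.-C., Talgam-Cohen, I., Yang, X., and Zhang, W. (2026). Revenue guarantee equivalence between dominant-strategy and Bayesian mechanisms. arXiv:2610.29208.

\bibitem[Bergemann et al.(2016)]{bbm}
Bergemann, D., Brooks, B., and Morris, S. (2016). Informationally robust optimal auction design. Cowles Foundation Discussion Paper 2065.

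\bibitem[Brooks and Du(2021a)]{bd21}
Brooks, B. and Du, S. (2021a). Optimal auction design with common values: An informationally robust approach. \emph{Econometrica}, 89(3):1313--1360.

\bibitem[Brooks and Du(2021b)]{bdmeans}
Brooks, B. and Du, S. (2021b). Maxmin auction design with known expected values. Working paper.

\bibitem[Brooks and Du(2023)]{bdpub}
Brooks, B. and Du, S. (2023). Robust mechanisms for the financing of public goods. Working paper.

\bibitem[Brooks and Du(2024)]{bd24}
Brooks, B. and Du, S. (2024). On the structure of informationally robust optimal mechanisms. \emph{Econometrica}, 92(5):1391--1438.

\bibitem[Bulow and Roberts(1989)]{br}
Bulow, J. and Roberts, J. (1989). The simple economics of optimal auctions. \emph{Journal of Political Economy}, 97(5):1060--1090.

\bibitem[Carrasco et al.(2018)]{carrasco}
Carrasco, V., Farinha Luz, V., Kos, N., Messner, M., Monteiro, P., and Moreira, H. (2018). Optimal selling mechanisms under moment conditions. \emph{Journal of Economic Theory}, 177:245--279.

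\bibitem[Che(2019)]{che}
Che, E. (2019). Distributionally robust optimal auction design under mean constraints. arXiv:1911.07103.

\bibitem[Chen and Li(2018)]{chenli}
Chen, Y.-C. and Li, J. (2018). Revisiting the foundations of dominant-strategy mechanisms. \emph{Journal of Economic Theory}, 178:294--317.

\bibitem[Chen and Yang(2020)]{chenyang}
Chen, Y.-C. and Yang, X. (2020). Information design in optimal auctions. arXiv:2010.08990.

\bibitem[Chung and Ely(2007)]{chung}
Chung, K.-S. and Ely, J. (2007). Foundations of dominant-strategy mechanisms. \emph{Review of Economic Studies}, 74(2):447--476.

\bibitem[Cr\'emer and McLean(1988)]{cm}
Cr\'emer, J. and McLean, R. (1988). Full extraction of the surplus in Bayesian and dominant strategy auctions. \emph{Econometrica}, 56(6):1247--1257.

\bibitem[Du(2018)]{du}
Du, S. (2018). Robust mechanisms under common valuation. \emph{Econometrica}, 86(5):1569--1588.

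\bibitem[G\"uth and Hellwig(1986)]{guth}
G\"uth, W. and Hellwig, M. (1986). The private supply of a public good. \emph{Journal of Economics}, 46(1):121--159.

\bibitem[Hellwig(2003)]{hellwig}
Hellwig, M. (2003). Public-good provision with many participants. \emph{Review of Economic Studies}, 70(3):589--614.

\bibitem[Milgrom and Weber(1985)]{mw}
Milgrom, P. and Weber, R. (1985). Distributional strategies for games with incomplete information. \emph{Mathematics of Operations Research}, 10(4):619--632.

\bibitem[Myerson(1981)]{myerson}
Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations Research}, 6(1):58--73.

\bibitem[Suzdaltsev(2020)]{suz}
Suzdaltsev, A. (2020). An optimal distributionally robust auction. arXiv:2006.05192.

\bibitem[Xi and Xie(2021)]{xi}
Xi, J. and Xie, H. (2021). Strength in numbers: Robust mechanisms for public goods with many agents. arXiv:2101.02423.

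\bibitem[Zhang(2021)]{zhangbt}
Zhang, W. (2021). Robust bilateral trade mechanisms with known expectations. arXiv:2105.05427.

\bibitem[Zhang(2022)]{zhang}
Zhang, W. (2022). Robust private supply of a public good. arXiv:2201.00923.

\end{thebibliography}
\end{document}
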